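\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathrsfs,euscript}
\newcommand{\bb}{\mathbb}
\newcommand{\eu}{\EuScript}
\newcommand{\Pl}{\mathscr{P}_\lambda}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\begin{document}
\title{On the Intersection of Integral Probability Metrics and $\phi$-Divergences: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sriperumbudur, Fukumizu, Gretton, Sch\"olkopf and Lanckriet showed that the
multiples of the total variation distance are the only $\phi$-divergences that
are also integral probability metrics (IPMs). Their argument rests on the
classification of the $\phi$-divergences that satisfy the triangle inequality.
A direct proof is given here. Evaluating both distances on a pair of
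distributions whose likelihood ratio takes two values yields an equation with
separated variables, from which $\phi$ is read off. The step uses no
convexity, no continuity, no triangle inequality and no passage to a limit. In
addition, the function classes that realize the intersection, which are not
unique, are described exactly.
\end{abstract}

\section{Introduction}\label{Sec:intro}
\IEEEPARstart{T}{wo} constructions account for many of the distances used to
compare probability measures. Let $M$ be a measurable space, $\lambda$ a
$\sigma$-finite measure on it, and $\Pl$ the set of probability measures that
have a density with respect to $\lambda$. For $\bb{P},\bb{Q}\in\Pl$ with
densities $p,q$, the \emph{$\phi$-divergence}
\cite{Ali-66,Csiszar-67,Liese-06} of a convex function $\phi$ is
\begin{equation}\label{Eq:phidiv}
D_\phi(\bb{P},\bb{Q}):=\int_{\{q>0\}}q\,\phi\Big(\frac pq\Big)\,d\lambda
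+\phi'(\infty)\,\bb{P}(q=0),
\end{equation}
where $\phi'(\infty):=\lim_{u\to\infty}\phi(u)/u$ and $\infty\cdot0:=0$. The
\emph{integral probability metric} (IPM) \cite{Muller-97} of a function class
$\eu{F}$ is
\begin{equation}\label{Eq:ipm}
\gamma_\eu{F}(\bb{P},\bb{Q}):=\sup_{f\in\eu{F}}
\left|\int f\,d\bb{P}-\int f\,d\bb{Q}\right|.
\end{equation}
The first family contains the Kullback--Leibler and $\chi^2$ divergences, and
the second contains the Wasserstein distance and the maximum mean discrepancy.
The total variation distance $\int|p-q|\,d\lambda$ lies in both. Sriperumbudur
\emph{et al.} \cite[Theorem 2]{SFGSL-09} proved that, up to a nonnegative
factor, nothing else does. That theorem is the subject of this paper. The
results of \cite{SFGSL-09} on estimation and classification are separate from
it and are not treated here.

\subsection{Earlier Work}
The proof in \cite{SFGSL-09} notes that an IPM is a pseudometric, and then
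appeals to a theorem of Khosravifard, Fooladivanda and Gulliver
\cite{KFG-07}: for convex $\phi$, if $D_\phi$ vanishes on the diagonal and
obeys the triangle inequality, then $\phi$ is linear on each side of $1$. All
of the difficulty lies in that citation. Later accounts, such as
\cite[Section 2]{AH-21}, refer back to these authors, and we know of no proof
that takes another route. Our comparison with \cite{KFG-07} is based on its
statement, as used in \cite{SFGSL-09}, and not on the details of its proof.

Testing a divergence on two-point distributions is a standard device; see
Harremo\"es and Vajda \cite{HV-11}. Closest in spirit is the work of Jiao
\emph{et al.} \cite{Jiao-14}, who show that already on a binary alphabet the
multiples of the Kullback--Leibler divergence are the only $\phi$-divergences
that are Bregman divergences. The fact that many classes $\eu{F}$ give the same
IPM, and the notion of the largest such class, are found in M\"uller
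\cite{Muller-97}.

\subsection{Contributions}
\subsubsection{A direct proof}
We use a different property of (\ref{Eq:ipm}): it is a positively homogeneous
function of $\bb{P}-\bb{Q}$. In Section~\ref{Sec:intersection} this property
and a single substitution give
\[
\frac{\phi(v)}{v-1}-\frac{\phi(u)}{u-1}=\text{constant},\qquad 0\le u<1<v,
\]
which determines $\phi$. No result from \cite{SFGSL-09} or \cite{KFG-07} is
used.

\subsubsection{The function classes}
In \cite{SFGSL-09} the conclusion about $\eu{F}$ is written as an equality
between $\eu{F}$ and a ball of the supremum norm. It has to be read as equality
of the two IPMs, which is what the argument there establishes. For example,
$\{f:\Vert f\Vert_\infty\le1\}$ and $\{2\cdot\mathbf{1}_A:A\text{
measurable}\}$ both give the total variation distance. We state the theorem in
that sense, and in Section~\ref{Sec:classes} we list all the classes that
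occur.

\subsection{Notation}
We write $\bb{P}f:=\int f\,d\bb{P}$. Throughout, $\eu{F}$ is a nonempty class
of real measurable functions, each integrable under every member of $\Pl$, so
that (\ref{Eq:ipm}) is defined; the value $+\infty$ is allowed. We write
$\eu{F}\equiv\eu{G}$ if $\gamma_\eu{F}=\gamma_\eu{G}$ on $\Pl$, and
$\eu{B}_r$ for the class of measurable $f$ with $\Vert f\Vert_\infty\le r$. As
in \cite{SFGSL-09}, $\Phi$ consists of the convex functions
$\phi:[0,\infty)\to(-\infty,\infty]$ that are finite on $(0,\infty)$ and
continuous at $0$; we do not assume $\phi(1)=0$. For real $\alpha\le\beta$, put
\[
\phi_{\alpha,\beta}(u):=
\begin{cases}\alpha(u-1),&0\le u\le1,\\ \beta(u-1),&u\ge1.\end{cases}
\]
A measurable set $A$ is \emph{splitting} if $\lambda(A)>0$ and
$\lambda(A^c)>0$. We assume that such a set exists, since otherwise $\Pl$ has
at most one element and there is nothing to compare. By $\sigma$-finiteness,
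every set of positive measure carries a member of $\Pl$.

\section{IPMs that are $\phi$-Divergences}\label{Sec:intersection}
The result to be proved is the following.\vspace{2mm}

\begin{thm}[{\cite[Theorem 2]{SFGSL-09}}]\label{thm:main}
Let $\phi\in\Phi$. The identity
$\gamma_\eu{F}(\bb{P},\bb{Q})=D_\phi(\bb{P},\bb{Q})$ holds for all
$\bb{P},\bb{Q}\in\Pl$ exactly in the following two cases:
\begin{itemize}
\item[\emph{(i)}] $\phi=\phi_{\alpha,\beta}$ and
$\eu{F}\equiv\eu{B}_{(\beta-\alpha)/2}$ for some real $\alpha<\beta$;
\item[\emph{(ii)}] $\phi(u)=\alpha(u-1)$ for some real $\alpha$, and every
$f\in\eu{F}$ is $\lambda$-a.e.\ constant.
\end{itemize}
The common value is $\frac{\beta-\alpha}{2}\int|p-q|\,d\lambda$ in case
\emph{(i)} and $0$ in case \emph{(ii)}.\vspace{2mm}
\end{thm}

The idea is to prescribe the two values of the likelihood ratio while keeping
the direction of $\bb{P}-\bb{Q}$ fixed. The divergence then sees only the two
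values, and the IPM sees only the length of $\bb{P}-\bb{Q}$.\vspace{2mm}

\begin{lem}\label{lem:slopes}
If $\gamma_\eu{F}=D_\phi$ on $\Pl$, then $\phi=\phi_{\alpha,\beta}$ for some
real $\alpha\le\beta$.\vspace{2mm}
\end{lem}
\begin{IEEEproof}
Fix a splitting set $A$ and measures $\bb{R},\bb{S}\in\Pl$ carried by $A$ and
$A^c$ respectively. Given $0\le u<1<v$, let $t\in(0,1)$ solve $tu+(1-t)v=1$, so
that
\[
h:=t(1-u)=(1-t)(v-1)>0.
\]
Consider the probability measures
\begin{equation}\label{Eq:pair}
\bb{P}=tu\,\bb{R}+(1-t)v\,\bb{S},\qquad \bb{Q}=t\,\bb{R}+(1-t)\,\bb{S}.
\end{equation}
Then $\bb{P}-\bb{Q}=h(\bb{S}-\bb{R})$, while $d\bb{P}/d\bb{Q}$ equals $u$ on
$A$ and $v$ on $A^c$. For this pair the hypothesis reads
$h\,\gamma_\eu{F}(\bb{S},\bb{R})=t\phi(u)+(1-t)\phi(v)$. Dividing by $h$,
\begin{equation}\label{Eq:key}
\gamma_\eu{F}(\bb{S},\bb{R})=\frac{\phi(v)}{v-1}-\frac{\phi(u)}{u-1}.
\end{equation}
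The left side is nonnegative and depends on neither $u$ nor $v$, and it is
finite (take $u=\frac12$, $v=2$). Hence $\phi(v)/(v-1)$ is a real constant
$\beta$ for $v>1$, and $\phi(u)/(u-1)$ is a real constant $\alpha\le\beta$ for
$0\le u<1$. Finally,
$\phi(1)=D_\phi(\bb{R},\bb{R})=\gamma_\eu{F}(\bb{R},\bb{R})=0$.\vspace{2mm}
\end{IEEEproof}

What remains is the familiar evaluation of the two distances.\vspace{2mm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:slopes}, in both directions we may assume
$\phi=\phi_{\alpha,\beta}$ with $\alpha\le\beta$. Then $\phi'(\infty)=\beta$,
and
\begin{align}
D_\phi(\bb{P},\bb{Q})
&=\int\big[\beta(p-q)_+-\alpha(q-p)_+\big]\,d\lambda\nonumber\\
&=\frac{\beta-\alpha}{2}\int|p-q|\,d\lambda
=\gamma_{\eu{B}_{(\beta-\alpha)/2}}(\bb{P},\bb{Q}).\label{Eq:tv}
\end{align}
The second equality holds because $\int(p-q)\,d\lambda=0$, and the third
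because the supremum is attained at
$f=\frac{\beta-\alpha}{2}\operatorname{sign}(p-q)$. Thus
$\gamma_\eu{F}=D_\phi$ if and only if
$\eu{F}\equiv\eu{B}_{(\beta-\alpha)/2}$. For $\alpha<\beta$ this is
\emph{(i)}.

For $\alpha=\beta$ the condition is $\gamma_\eu{F}=0$, which holds if every
$f\in\eu{F}$ is a.e.\ constant. If some $f\in\eu{F}$ is not, then $\{f>c\}$ is
splitting for some $c$, and measures $\bb{P},\bb{Q}\in\Pl$ carried by this set
and by its complement satisfy $\bb{P}f>c\ge\bb{Q}f$. This gives
\emph{(ii)}.\vspace{2mm}
\end{IEEEproof}

\begin{rem}\label{rem:scope}
\emph{(i)} The proof of Lemma~\ref{lem:slopes} applies to any
$\phi:[0,\infty)\to(-\infty,\infty]$ that is finite on $(0,\infty)$, because it
evaluates $D_\phi$ only where it is a sum of at most two terms. So dropping
convexity produces no new IPMs. The route through the triangle inequality cannot
give this, since non-convex $\phi$ do produce new metrics \cite{KFG-07}. For
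instance, $\phi(1)=0$ and $\phi(u)=\max(u,1)$ for $u\ne1$ give the metric
$\int_{\{p\ne q\}}\max(p,q)\,d\lambda$.\vspace{2mm}\\
\emph{(ii)} Definition (\ref{Eq:phidiv}) is the usual one, and it is the one
needed for \cite[Lemma 4]{SFGSL-09} to hold. The introduction of
\cite{SFGSL-09} instead sets $D_\phi=+\infty$ unless $\bb{P}\ll\bb{Q}$. The two
definitions agree when $\bb{P}\ll\bb{Q}$, and Theorem~\ref{thm:main} stays true
if the identity is required only for such pairs. Indeed, Lemma~\ref{lem:slopes}
uses no others. Moreover, every IPM satisfies
$\gamma_\eu{F}(\bb{P},\bb{Q})=2\gamma_\eu{F}(\bb{P},\frac{\bb{P}+\bb{Q}}{2})$,
so two IPMs that agree on such pairs agree on all pairs.
\end{rem}

\section{Classes that Generate Total Variation}\label{Sec:classes}
Theorem~\ref{thm:main} is now proved. This section is a supplement, which
restates the condition $\eu{F}\equiv\eu{B}_{(\beta-\alpha)/2}$ in terms of the
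members of $\eu{F}$. Let $\osc f$ be the essential supremum of $f$ minus its
essential infimum, both with respect to $\lambda$.\vspace{2mm}

\begin{prop}\label{prop:classes}
Let $\kappa>0$. Then $\eu{F}\equiv\eu{B}_{\kappa/2}$ if and only if
\begin{itemize}
\item[\emph{(a)}] $\osc f\le\kappa$ for every $f\in\eu{F}$, and
\item[\emph{(b)}] for every splitting set $A$, the function
$\kappa\mathbf{1}_A$ is the $\lambda$-a.e.\ limit of a sequence
$g_n=s_nf_n+c_n$ with $f_n\in\eu{F}$, $s_n\in\{-1,1\}$, $c_n\in\bb{R}$.
\end{itemize}\vspace{2mm}
\end{prop}
\begin{IEEEproof}
$(\Rightarrow)$ By (\ref{Eq:tv}), $\gamma_\eu{F}\le\kappa$, with equality on
mutually singular pairs. Suppose that $f\in\eu{F}$ has $\osc f>\kappa$. Then
$\{f\ge a\}$ and $\{f\le b\}$ both have positive measure for some $a,b$ with
$a-b>\kappa$. Measures carried by these sets give $\gamma_\eu{F}>\kappa$, a
contradiction. This proves \emph{(a)}.

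For \emph{(b)}, take $\bb{W}\in\Pl$ with a strictly positive density, and let
$\bb{R}=\bb{W}(\cdot\,|A)$ and $\bb{S}=\bb{W}(\cdot\,|A^c)$. Since
$\gamma_\eu{F}(\bb{R},\bb{S})=\kappa$, there are $g_n=s_nf_n+c_n$ with
$\bb{R}g_n-\bb{S}g_n\to\kappa$. By \emph{(a)} we can choose $c_n$ so that
$0\le g_n\le\kappa$ a.e. Then
\begin{align*}
\bb{W}|g_n-\kappa\mathbf{1}_A|
&=\bb{W}(A)(\kappa-\bb{R}g_n)+\bb{W}(A^c)\,\bb{S}g_n\\
&\le\kappa-(\bb{R}g_n-\bb{S}g_n)\longrightarrow0,
\end{align*}
and a subsequence converges $\lambda$-a.e.\vspace{2mm}

$(\Leftarrow)$ By \emph{(a)}, each $f\in\eu{F}$ is a.e.\ equal to a constant
plus a member of $\eu{B}_{\kappa/2}$, so
$\gamma_\eu{F}\le\gamma_{\eu{B}_{\kappa/2}}$. If $\bb{P}\ne\bb{Q}$, then
$A=\{p>q\}$ is splitting; take $g_n$ as in \emph{(b)}. These functions converge
a.e.\ to a finite limit and have oscillation at most $\kappa$, so they are
uniformly bounded off a null set. By dominated convergence,
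\[
\gamma_\eu{F}(\bb{P},\bb{Q})\ge\lim_n(\bb{P}g_n-\bb{Q}g_n)
=\frac\kappa2\int|p-q|\,d\lambda,
\]
which is the reverse inequality.\vspace{2mm}
\end{IEEEproof}

In particular, the largest class allowed in Theorem~\ref{thm:main}\emph{(i)}
is, up to additive constants and null sets, the ball
$\eu{B}_{(\beta-\alpha)/2}$ named in \cite{SFGSL-09}. This description of the
largest class goes back to M\"uller \cite{Muller-97}. Condition \emph{(b)} is
in the spirit of Milman's converse to the Krein--Milman theorem, although that
result is not needed.

\section{Conclusion \& Discussion}
The intersection of the two families is decided by the single identity
(\ref{Eq:key}). Its derivation uses only that $\gamma_\eu{F}(\bb{P},\bb{Q})$ is
a nonnegative, positively homogeneous function of $\bb{P}-\bb{Q}$. It therefore
also shows that a $\phi$-divergence induced by any seminorm on signed measures
is a multiple of total variation.

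For convex $\phi$, the theorem of \cite{KFG-07} reaches the same conclusion
from the triangle inequality, so it is not a consequence of
Lemma~\ref{lem:slopes}. For comparison, the Appendix derives it from the same
pair (\ref{Eq:pair}). Nothing above depends on the Appendix.

\appendix[The Triangle Inequality for Convex $\phi$]
The following statement is due to \cite{KFG-07}; see also
\cite[Lemma 3]{SFGSL-09}. The proof below examines the case of equality in the
well-known convexity of $D_\phi$ in each argument, and we make no claim of
priority for it.\vspace{2mm}

\begin{prop}
Let $\phi\in\Phi$ with $\phi(1)=0$. If $D_\phi$ obeys the triangle inequality
on $\Pl$, then $\phi=\phi_{\alpha,\beta}$ for some real
$\alpha\le\beta$.\vspace{2mm}
\end{prop}
\begin{IEEEproof}
For $x>0$ we have $\frac{2x}{1+x}=\frac{1}{1+x}\cdot x+\frac{x}{1+x}\cdot1$.
Convexity and $\phi(1)=0$ therefore give
\[
\frac{1+x}{2}\,\phi\Big(\frac{2x}{1+x}\Big)\le\frac{\phi(x)}{2},\qquad
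\phi\Big(\frac{1+x}{2}\Big)\le\frac{\phi(x)}{2}.
\]
Take $0<u<1<v$, the pair (\ref{Eq:pair}), and
$\bb{V}=\frac12(\bb{P}+\bb{Q})$. Substituting $x=d\bb{P}/d\bb{Q}$, integrating
against $\bb{Q}$ and adding, we get
\[
D_\phi(\bb{P},\bb{V})+D_\phi(\bb{V},\bb{Q})\le D_\phi(\bb{P},\bb{Q})<\infty.
\]
The triangle inequality forces equality, so
$\phi(\frac{1+x}{2})=\frac12\phi(x)$ for both $x=u$ and $x=v$. A convex
function that meets a chord at its midpoint coincides with that chord. Hence
$\phi$ is affine on $[u,1]$ and on $[1,v]$. As $u$ and $v$ are arbitrary and
$\phi$ is continuous at $0$, it is affine on $[0,1]$ and on $[1,\infty)$.
Convexity orders the two slopes.
\end{IEEEproof}

\end{document}
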